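\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of Exact Recovery of Chaotic Systems from Corrupted Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identifying a differential equation from one trajectory is harder when some of the samples, at unknown times, are grossly wrong. Tran and Ward showed that for a class of Lorenz-like polynomial systems, $\ell_1$ minimization nevertheless returns the governing equations exactly. Their argument combines an almost sure invariance principle with covering numbers and Gaussian tail bounds. In this work, we derive their theorem from one elementary inequality and the mean ergodic theorem, applied to a single Gram matrix. No rate of mixing, concentration inequality, net or union bound is needed. The proof tolerates a constant fraction of corrupted samples, and the fraction is given by a formula in terms of the invariant measure.
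\end{abstract}

\maketitle

\section{Introduction}

Many problems in science ask for the law of motion behind a recorded time series. Symbolic regression \cite{SL} searches over formulas for this law, while the method of \cite{BPK} expands it in a fixed dictionary, typically of monomials, and fits the coefficients by linear regression. For chaotic systems such as the Lorenz equations \cite{Lorenz}, small errors in the coefficients quickly spoil predictions. It is therefore natural to ask when the coefficients can be found exactly, even if the recording device sometimes fails.

Tran and Ward \cite{TW} answered this question for a class of three-dimensional Lorenz-like flows. They proved that $\ell_1$ minimization recovers the system from $m$ samples with $O(m^{1/(1+\eta)})$ outliers, for any fixed $\eta>0$. Their proof replaces $|q|$, for a polynomial $q$, by the smoother observable $|q|^{1+\eta}$. It applies an almost sure invariance principle \cite{AMV,AM} over a net of polynomials, bounds the maximum of the resulting Gaussian variables, and passes from the net to all polynomials. It then invokes a partial null space property \cite{BSV}. The shortest later argument that we know is that of Ho, Schaeffer, Tran and Ward \cite{HSTW}, which allows linearly many outliers. It assumes a concentration inequality for bounded Borel observables, and it retains the net, the union bound and the approximation step.

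In this work, we compare $|q|$ with $q^2$. Time averages of $q^2$ form a quadratic form in the coefficients of $q$, so the convergence of finitely many averages controls all polynomials at once. This gives the following result. \textbf{If the time-one map is ergodic and the attractor lies in no algebraic hypersurface, then, with high probability, a long trajectory determines the governing equations through $\ell_1$ minimization, even when a constant fraction of the samples is corrupted.} The corruptions are recovered as well. The theorem of \cite{TW} is a special case.

The ingredients have precedents, and our contribution is to see that they suffice. Exact $\ell_1$ recovery in a space of functions that cannot concentrate on the corrupted set is Logan's phenomenon; see Donoho and Stark \cite{DS}. Deterministic bounds on the number of correctable outliers in terms of the regression matrix appear in Bako and Ohlsson \cite{BO}. Comparing an empirical Gram matrix with the identity, and the constant $\kappa$ below, are familiar from Cohen, Davenport and Leviatan \cite{CDL}. Gram matrices of invariant measures are used to study identifiability and dense noise by Shumaylov et al.\ \cite{Shum} and by Gallo, Anselmi and Lazzari \cite{GAL}. The dimension argument in Lemma \ref{lem:dim} is the one used in \cite{TW}.

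Section 2 fixes the notation. Section 3 contains the theorem and its proof, and Section 4 a brief discussion. The ergodicity that we use is known. An appendix derives it directly from the definition of the class of flows, so that the proof does not rest on any theorem about decay of correlations.

\section{Problem Setting}

Let $\cP$ be the space of real polynomials of degree at most $p$ on $\R^d$, and let $r=\binom{p+d}{d}$ be its dimension. We consider a system
\[
\dot x=f(x),\qquad f\in\cP^d,
\]
with flow $X^t$, a compact attractor $\Lambda$, and an invariant probability measure $\mu$ whose support is $\Lambda$. For an initial condition $x\in\Lambda$ we abbreviate $X^t(x)$ to $X^t$. At the times $t$ of a finite set $\cT$, we observe
\begin{equation}\label{eq:data}
U^t=X^t+\Theta_t,\qquad V^t=f(X^t)+\Theta'_t,\qquad\text{where }\|\Theta_t\|_\infty\le B_\Theta .
\end{equation}
No bound on $\Theta'$ is needed. Put
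\[
S=\{t\in\cT:(\Theta_t,\Theta'_t)\ne0\},\qquad K=\Lambda+[-B_\Theta,B_\Theta]^d .
\]
The compact set $K$ contains every $X^t$ and every $U^t$. The number $|S|$ of corrupted times is at most the number $\|(\Theta,\Theta')\|_0$ of corrupted entries.

Let $V$ be the matrix with rows $V^t$, and let $\Phi$ be the $|\cT|\times r$ matrix whose row $t$ lists the monomials of degree at most $p$ at $U^t$. The partial $\ell_1$-minimization problem of \cite{TW} is
\begin{equation}\label{eq:l1}
\min_{\mathcal C,\mathcal E}\ \|\mathcal E\|_1\quad\text{subject to}\quad V-\Phi\,\mathcal C=\mathcal E,
\end{equation}
where $\|\mathcal E\|_1$ is the sum of the absolute values of the entries. Reading $\mathcal C$ as the coefficient matrix of a field $g\in\cP^d$, we see that \eqref{eq:l1} amounts to minimizing
\[
J(g)=\sum_{t\in\cT}\|V^t-g(U^t)\|_1 .
\]
We say that \emph{exact recovery holds} if $f$ is the unique minimizer of $J$, and $(\Theta,\Theta')$ can be reconstructed from this minimizer and the data.

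\section{Reconstruction Guarantee Analysis}

We begin with a deterministic condition for exact recovery. We then recall the ergodic properties of the flow and use them to verify the condition.

\subsection{A Criterion for $\ell_1$ Recovery}

\begin{proposition}\label{prop:det}
Exact recovery holds whenever
\begin{equation}\label{eq:crit}
\sum_{t\in\cT}q(X^t)^2>2|S|\,\max_K q^2\qquad\text{for all nonzero }q\in\cP .
\end{equation}
\end{proposition}

\begin{proof}
Let $q\in\cP$ be nonzero. By \eqref{eq:crit}, $q$ does not vanish identically on $K$, so we may scale it to have $\max_K|q|=1$. Then $|q|\ge q^2$ on $K$, and $U^t=X^t$ for $t\notin S$. Hence
\begin{equation}\label{eq:key}
\sum_{t\notin S}|q(U^t)|\ \ge\ \sum_{t\in\cT}q(X^t)^2-|S|\ >\ |S|\ \ge\ \sum_{t\in S}|q(U^t)| .
\end{equation}
The inequality between the two outer sums is unaffected by the scaling. Now let $g=f+(q_1,\dots,q_d)$ be different from $f$. Since $V^t=f(U^t)$ for $t\notin S$, the triangle inequality and \eqref{eq:key} give
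\[
J(g)-J(f)\ \ge\ \sum_{l=1}^d\Bigl(\,\sum_{t\notin S}|q_l(U^t)|-\sum_{t\in S}|q_l(U^t)|\Bigr)\ >\ 0 .
\]

It remains to find the corruptions. Knowing $f$, flow each $U^t$ backward for time $t$, discarding it if the solution blows up. Every $t\notin S$ yields the initial condition $x$, and these times form a strict majority of $\cT$, by \eqref{eq:crit} with $q=1$. A majority vote thus identifies $x$. This determines every $X^t$, and \eqref{eq:data} then gives $\Theta$ and $\Theta'$.
\end{proof}

\subsection{Ergodicity of Lorenz-like Systems}

We work with the same flows as \cite{TW}.

\begin{definition}\label{def:U}
A vector field on $\R^3$ belongs to $\cU$ if its flow on the attractor $\Lambda$, with its physical measure $\mu$, is modelled by (is a measure-preserving factor of) a uniformly hyperbolic skew product flow satisfying the uniform nonintegrability condition of Ara\'ujo and Melbourne \cite{AM}.
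\end{definition}

The classical Lorenz equations belong to $\cU$ \cite{AM}. The conditions are recalled in the appendix, and we need only one consequence of them.

\begin{proposition}\label{prop:erg}
For a vector field in $\cU$, the time-one map $X^1$ is ergodic with respect to $\mu$.
\end{proposition}

This is a weak consequence of the mixing proved in \cite[Theorem 3.3]{AM} and, earlier, for the Lorenz attractor in \cite{LMP}. A direct proof is in the appendix. By von Neumann's mean ergodic theorem \cite[Chapter 1]{Walters}, ergodicity implies that for every $w\in L^2(\mu)$,
\begin{equation}\label{eq:mean}
\frac1m\sum_{t=0}^{m-1}w\circ X^t\longrightarrow\int w\,d\mu\qquad\text{in }L^2(\mu),\text{ and hence in }L^1(\mu).
\end{equation}

\subsection{Recovering the Dynamics from a Corrupted Trajectory}

The dimension of the attractor enters through the following lemma only.

\begin{lemma}\label{lem:dim}
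If $\Lambda$ has Hausdorff dimension greater than $d-1$, then $\int q^2\,d\mu>0$ for every nonzero $q\in\cP$.
\end{lemma}

\begin{proof}
Otherwise $q$ vanishes on the support $\Lambda$ of $\mu$. At any zero of $q$, some partial derivative of $q$ is nonzero. Taking one of least order, we see that this zero lies in one of the finitely many sets $\{\partial^\beta q=0,\ \nabla\partial^\beta q\ne0\}$, $|\beta|<p$. These sets are smooth hypersurfaces, so $\Lambda$ has dimension at most $d-1$, a contradiction.
\end{proof}

Under this hypothesis, $\cP$ has a basis $\varphi_1,\dots,\varphi_r$ that is orthonormal in $L^2(\mu)$. We write $\varphi$ for the column vector of these polynomials and set
\[
\kappa=\max_{u\in K}\|\varphi(u)\|_2^2 .
\]
The basis is used in the analysis only; the problem \eqref{eq:l1} is unchanged.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\varepsilon>0$. Let $f\in\cU$ be a polynomial vector field of degree at most $p$ whose attractor has Hausdorff dimension greater than two. Let $\cT=\{0,1,\dots,m\}$ and $C'=1/(9\kappa)$. There is a constant $C$, depending only on $(\Lambda,X^t,\mu)$, $p$ and $\varepsilon$, such that if
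\[
m\ge C,\qquad s\le C'm,
\]
then the following is true with probability exceeding $1-\varepsilon$ over $x\sim\mu$. For all corruptions as in \eqref{eq:data} with $\|(\Theta,\Theta')\|_0\le2s$, the problem \eqref{eq:l1} has a unique solution, from which the coefficients of $f$ and the outlier vectors $(\Theta,\Theta')$ are recovered exactly.
\end{theorem}

The main theorem of \cite{TW} asserts the same conclusion for $r\le s\le C'm^{1/(1+\eta)}$, with probability exceeding $1-\varepsilon-e^{-d^3\log(3m)}$. Since $m^{1/(1+\eta)}\le m$, it follows for every $\eta>0$. There, as here, the constants are defined through the flow and the measure on $\Lambda$, together with $p$, $B_\Theta$ and $\varepsilon$. We also obtain the version of \cite{TW} for finer sampling.

\begin{corollary}\label{cor:fine}
Let $L$ be a positive integer. Theorem \ref{thm:main} remains true, with the same constants, for $\cT=\{j/L:0\le j\le mL\}$ and $\|(\Theta,\Theta')\|_0\le2sL$.
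\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the Gram matrix of the uncorrupted trajectory,
\[
G_m(x)=\frac1m\sum_{t=0}^{m-1}\varphi(X^t)\varphi(X^t)^T .
\]
We have $\int\varphi\varphi^T d\mu=I$. Applying \eqref{eq:mean} to the $r^2$ entries, we find $C\ge1$ such that, in the operator norm,
\begin{equation}\label{eq:gram}
\int\|G_m-I\|\,d\mu<\varepsilon/2\qquad\text{for all }m\ge C .
\end{equation}
By Markov's inequality, $\|G_m-I\|\le1/2$ with probability exceeding $1-\varepsilon$. Suppose this event occurs, and let $q=a^T\varphi$ with $a\ne0$. The Cauchy--Schwarz inequality gives $\max_Kq^2\le\kappa\|a\|_2^2$, and $|S|\le 2s\le 2m/(9\kappa)$. Therefore
\[
\sum_{t\in\cT}q(X^t)^2\ \ge\ m\,a^TG_m\,a\ \ge\ \frac m2\|a\|_2^2\ >\ 2|S|\,\kappa\|a\|_2^2\ \ge\ 2|S|\max_Kq^2 .
\]
This is \eqref{eq:crit}, and Proposition \ref{prop:det} completes the proof.
\end{proof}

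\begin{proof}[Proof of Corollary \ref{cor:fine}]
The Gram matrix of the first $mL$ samples is $\frac1L\sum_{k=0}^{L-1}G_m\circ X^{k/L}$. Since the flow preserves $\mu$, this matrix also satisfies \eqref{eq:gram}. The rest of the proof applies with $mL$ and $sL$ in place of $m$ and $s$.
\end{proof}

\begin{remark}
The linear dependence of $s$ on $m$ is the best possible order. If a fixed vector $b\ne0$ is added to $V^t$ for at least half of the times, and nothing else is corrupted, then $J(f+b)\le J(f)$.
\end{remark}

\section{Conclusion and Discussion}

Exact recovery from corrupted chaotic data follows from a law of large numbers for the finitely many polynomials $\varphi_i\varphi_j$. The proof works in any dimension $d$, for any polynomial flow whose time-one map is ergodic and whose invariant measure gives a positive $L^2$ norm to every nonzero element of $\cP$. The favorable event depends only on the clean trajectory, so the corruptions may be chosen by an adversary who has seen it. The tolerated fraction of outliers is determined by $K$ and the moments of $\mu$ up to degree $2p$. As in \cite{TW}, the threshold $C$ is not explicit. Estimating it is the one task for which quantitative information about the flow would be needed.

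\appendix
\section{A Direct Proof of Ergodicity}

This appendix may be skipped by a reader who accepts the published Proposition \ref{prop:erg}. We follow the classical route of Liv\v{s}ic regularity for eigenfunctions, which is also the route of \cite{LMP}.

The model in Definition \ref{def:U} is the suspension flow, under a roof function $R(y)$, of a map $T(y,z)=(Fy,H(y,z))$ on $Y\times Z$. Here $Y=[0,1]$ and $Z$ is a compact manifold. The map $F$ sends each interval of a countable partition mod $0$ onto $Y$. Let $\cH_n$ be the set of inverse branches of $F^n$, and let $R_n=\sum_{j<n}R\circ F^j$. We use the following parts of the setting of \cite[Sections 2 and 3]{AM}, with constants $C_1,C_2\ge1$ and $\rho\in(0,1)$.
\begin{itemize}
\item[(a)] Every $h\in\cH_n$ satisfies $|h'|\le C_1\rho^n$, $\ \sup|h'|\le e^{C_2}\inf|h'|$, and $|(R_n\circ h)'|\le C_2$.
\item[(b)] The diameter of $T^n(\{y\}\times Z)$ tends to zero uniformly in $y$. The map $T$ preserves a probability measure $\nu$ whose marginal on $Y$ is equivalent to Lebesgue measure. The suspension carries the normalized product of $\nu$ and Lebesgue measure.
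\item[(c)] For some $n_0$ and $h_1,h_2\in\cH_{n_0}$, the function $\psi=R_{n_0}\circ h_1-R_{n_0}\circ h_2$ satisfies $|\psi'|\ge D$, where $D>2C_1C_2\rho^{n_0}$.
\end{itemize}
The lower bound on $D$ comes from the requirement in \cite{AM} that $n_0$ be large. Indeed, \cite[(2.1)]{AM} imposes $C_4(4\pi C_1\rho^{n_0}/D)^\alpha\le1/4$ with $0<\alpha\le1$ and a constant $C_4\ge C_2$, which gives $D\ge16\pi C_1C_2\rho^{n_0}$.

\begin{lemma}\label{lem:lip}
Let $\omega\in\R$, and let $g:Y\times Z\to\mathbb C$ be measurable, with $|g|\le1$ and $g\circ T=e^{i\omega R}g$ almost everywhere. Then $g$ agrees almost everywhere with a function of $y$ alone, with Lipschitz constant at most $|\omega|C_2$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose a continuous function $v$ within $\delta$ of $g$ in $L^1(\nu)$. By invariance of $\nu$, the function $g=e^{-i\omega R_n}\,g\circ T^n$ is within $\delta$ of $e^{-i\omega R_n}\,v\circ T^n$. By (b), for large $n$ the latter is uniformly within $\delta$ of a function of $y$. Since $\delta$ is arbitrary, $g$ is a function of $y$. Consequently
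\begin{equation}\label{eq:branch}
g=e^{i\omega R_n\circ h}\;g\circ h\qquad\text{almost everywhere on $Y$, for every }h\in\cH_n .
\end{equation}
Let $a_h$ be the mean of $g$ over the interval $h(Y)$. For $h\in\cH_n$, these intervals partition $Y$ mod $0$, and $|h'|\ge e^{-C_2}|h(Y)|$ by (a). Hence
\[
\inf_{h\in\cH_n}\int_Y|g\circ h-a_h|\,dy\ \le\ \sum_{h\in\cH_n}|h(Y)|\int_Y|g\circ h-a_h|\,dy\ \le\ e^{C_2}\sum_{h\in\cH_n}\int_{h(Y)}|g-a_h|\,dy .
\]
The right side tends to zero as $n\to\infty$, because the mesh of the partition does. By \eqref{eq:branch}, $g$ is therefore an $L^1$ limit of functions $a_he^{i\omega R_n\circ h}$. These are bounded by $1$ and are $|\omega|C_2$-Lipschitz by (a), so the Arzel\`a--Ascoli theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Ergodicity passes to factors, so it is enough to treat the suspension. Lemma \ref{lem:lip} with $\omega=0$ shows that $T$ is ergodic, and hence so is the suspension flow.

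Suppose that its time-one map is not ergodic. The flow acts with period one on the $L^2$ functions invariant under that map. Fourier expansion in time then yields an eigenfunction of the flow with frequency $\omega\ne0$. Its modulus is constant, say $1$. By Fubini's theorem it has the form $e^{i\omega u}g(y,z)$, where $u$ is the height in the suspension and $g\circ T=e^{i\omega R}g$. Take the Lipschitz version of $g$ from Lemma \ref{lem:lip}. By continuity, $|g|=1$ and \eqref{eq:branch} hold throughout $(0,1)$, so
\[
e^{i\omega\psi}=(g\circ h_2)\,\overline{(g\circ h_1)} .
\]
By (a), the right side has Lipschitz constant at most $2|\omega|C_1C_2\rho^{n_0}$. The derivative of the left side has modulus at least $|\omega|D$. This contradicts (c).
\end{proof}

\end{document}
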